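# A one-sided phase-field model of Hele-Shaw flows with second-order accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a one-sided phase-field model for Hele-Shaw flows in which one fluid has negligible viscosity. It consists of a single conserved gradient-flow equation and needs no anti-trapping current. We prove that, as long as the macroscopic problem has a smooth solution, the model reproduces the interface position, the flux and the energy with an error of order $\epsilon^2$, where $\epsilon$ is the interface width. The result covers unstable interfaces and nonuniform permeability in two and three dimensions. The exponent two is optimal for the model.

---

When air displaces a viscous fluid between two plates, the interface breaks into fingers [1]. This is a standard example of pattern formation out of equilibrium and a demanding test for any description of moving boundaries, because the instability amplifies errors in the equations together with physical perturbations.

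Phase-field models replace the moving boundary by a layer of width $\epsilon$. Their usefulness depends on how fast the error decreases with $\epsilon$. For two viscous fluids, the first-order corrections were computed by Folch *et al.* [2]. In solidification, unequal diffusivities produce spurious interfacial effects of first order [3], which Karma removed in the one-sided case by adding a nonvariational current [4]. Models of higher accuracy have also been designed for surface diffusion [5]. These accuracy results rest on formal expansions and numerical tests.

For high viscosity contrast, Hernández-Machado, Lacasta, Mayoral and Corvera Poiré [6] proposed Model B with a mobility that is switched off in the air, and obtained the Hele-Shaw equations formally at leading order. Glasner [7] derived the same limit with a mobility proportional to the fluid fraction, and Garcke *et al.* [8] recently included chemical reactions. Kroemer and Laux [9] proved convergence for this mobility, without a rate and under the assumption that the energies converge. Elbar and Poiatti [10] treated an anisotropic version. More is known for the two-sided model with constant mobility. There convergence is a theorem [11], and Dong [12] has shown that, for an initial equilibrium profile, the error in the energy is exactly of order $\epsilon$. To our knowledge, second-order accuracy has not been proved for any one-sided model.

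In this paper we give such a model and such a proof. The model combines the mobility of Ref. [7] with the free energy of Helfand and Tagami and of de Gennes [13]. We show that all its solutions with suitably prepared initial data stay within $O(\epsilon^2)$ of the Hele-Shaw flow. We assume neither an asymptotic expansion nor convergence of the energy at positive times.

The proof uses a relative energy in the manner of Fischer, Laux and Simon [14], and heights measured along normal lines as in Refs. [15,12]. Second-order accuracy requires this energy to be of order $\epsilon^4$. We reach that size by comparing the solution with a flow in which each level set of the phase field is carried by its own velocity field.

## The model

### The viscous fingering problem

We work in a periodic cell of dimension $n=2$ or $3$. The viscous fluid occupies $\Omega(t)$, with boundary $\Gamma(t)$. Let $r$ be the signed distance to $\Gamma$, positive in the fluid. With the surface tension scaled to one, the equations are

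$$v=-K\nabla(p+U),\qquad \nabla\cdot v=0\quad\text{in }\Omega, \tag{1}$$

$$\partial_t r+v\cdot\nabla r=0\quad\text{on }\Gamma, \tag{2}$$

$$p=\kappa=-\nabla^2 r\quad\text{on }\Gamma. \tag{3}$$

The permeability $K(x)>0$ and the driving potential $U(x)$ are arbitrary smooth periodic functions, so they may contain quenched disorder.

For constant $K$, withdrawing the fluid from a channel at speed $V_0$ gives the ramp $U=V_0x_n/K$ in the comoving frame. Only the values of $U$ on the interface affect the motion. After reflecting the channel about its ends, we may therefore take $U$ periodic, and linear where the interface passes.

We fix a smooth solution of Eqs. (1)–(3) on $[0,T]$ for which the air region is connected (see Ref. [16] for the local existence theory). We extend $p$ smoothly to the whole cell.

We also extend $v$ to a smooth divergence-free field $B$. Indeed, the divergence of any smooth extension vanishes in the fluid and has zero mean in the air. It can be removed with Bogovskii's operator, which on a smooth connected domain is a right inverse of the divergence, mapping mean-zero functions in $H^i_0$ into $H^{i+1}_0$ for all $i$ [17]. Applying it on a fixed domain, through the Piola transformation, makes $B$ smooth in time.

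### Phase-field model

The order parameter is the fluid fraction $\rho\in[0,1]$. We write $g=\rho(1-\rho)$ and $g'=1-2\rho$. The model is

$$\partial_t\rho+\nabla\cdot j=0,\qquad j=-KM\nabla(\mu+U),\qquad M=\rho+m, \tag{4}$$

$$\mu=\frac{\delta E}{\delta\rho},\qquad E=\int\left(\frac{\epsilon|\nabla\rho|^2}{2g}+\frac{g}{2\epsilon}\right). \tag{5}$$

The residual mobility $m\in(0,1]$ can be arbitrarily small. None of our constants depends on it, and we take $m\to0$ at the end.

Two changes of variable will be useful:
$$\rho=\sin^2\theta=q(u/\epsilon),\qquad q(z)=\frac1{1+\exp(-z)},\qquad 0\le\theta\le\frac\pi2 .$$
The variable $u$ plays the role of a distance, as in Ref. [18]. With the notation $\langle\varphi\rangle=\epsilon^{-1}\int g\varphi$, we have

$$\nabla\rho=\frac g\epsilon\nabla u,\qquad E=\tfrac12\langle 1+|\nabla u|^2\rangle,\qquad \mu=-\nabla^2u+\frac{g'}{2\epsilon}(1-|\nabla u|^2). \tag{6}$$

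**Choice of mobility.** The step mobility of Ref. [6] cannot be kept in the continuum. Its flux vanishes wherever the order parameter $\phi$ of that model is positive. For a continuous solution, $\partial_t\phi=0$ on the open set $\{\phi>0\}$. The times at which $\phi(x,\cdot)$ takes a given positive value then form a set that is both open and closed, so the air region never moves. This argument does not apply to the lattice on which that model was integrated.

The following heuristic, which is not used in the proof, explains our choice. For a mobility $M(\rho)$, the first-order surface conduction and kinetic resistance of the layer [3,4] are proportional to $\int[M(q)-q]\,dz$ and $\int[q^2/M(q)-q]\,dz$. Their sum is $\int[M(q)-q]^2/M(q)\,dz$, so both vanish only for $M=\rho$. The energy (5) removes another first-order effect, the shift of the bulk values of $\rho$ with pressure.

**Solutions.** Write $E=E_0+\int g/2\epsilon$, where $E_0=2\epsilon\int|\nabla\theta|^2$. Since $g$ is concave, $E_0$ is a convex and lower semicontinuous functional of $\rho\in L^2$ (compare Ref. [19]). A solution is a pair $\rho\in L^\infty_tH^1$, $\mu\in L^2_tH^1$ that satisfies Eq. (4) weakly, with $\zeta=\mu-g'/2\epsilon$ in the subdifferential $\partial E_0(\rho)$ for almost every $t$, and with

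$$E(t)\le E(0)+\int_0^t\!\!\int j\cdot\nabla\mu . \tag{7}$$

Solutions exist for all times if the initial energy is finite and the mean of $\rho$ lies in $(0,1)$. To construct one, minimize at each time step, at fixed mass,
$$E_0(\rho)+\int\Big(\frac{1-2\rho^i}{2\epsilon}+U\Big)\rho+\frac{\|\rho-\rho^i\|_i^2}{2\Delta t},$$
where $\|\cdot\|_i$ is the $H^{-1}$ norm with conductivity $K(\rho^i+m)$. The mass constraint has a multiplier because the mean is interior to $[0,1]$. This gives a discrete form of Eq. (4).

By convexity of $E_0$ and concavity of $g$, each step lowers $E+\int U\rho$ by at least $\Delta t\int K(\rho^i+m)|\nabla(\mu+U)|^2$. The mean of $\zeta$ is bounded in terms of $\|\nabla\zeta\|_2$, because $\int\zeta(c-\rho)\le0$ for $c=0$ and $c=1$. By the Aubin–Lions lemma, along a subsequence $\Delta t\to0$, $\rho$ converges strongly in $L^2$, uniformly in time, and $\mu$ converges weakly in $L^2_tH^1$. The equation, the subgradient inequality and the dissipation inequality pass to the limit. The last of these is Eq. (7).

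Every solution is regular at almost every time. The condition $\zeta\in\partial E_0(\rho)$ says that $\theta$ minimizes $\int(2\epsilon|\nabla\theta|^2-\zeta\sin^2\theta)$. The minimum may be taken over all real $\theta$, since folding into $[0,\pi/2]$ changes neither term. Thus $4\epsilon\nabla^2\theta=-\zeta\sin2\theta$ with $\zeta\in L^6$, and $\theta\in W^{2,6}\subset C^1$. Both $\theta$ and $\pi/2-\theta$ are nonnegative, nonzero solutions of a Schrödinger equation with potential in $L^6$. By Harnack's inequality they are strictly positive. Hence $u\in W^{2,6}$ and Eq. (6) holds. The calculations at fixed time below are made at such times.

## The sharp interface limit

Choose $\delta>0$ so that the normal coordinates $(s,r)$, with $s\in\Gamma$, are smooth for $|r|\le4\delta$. The volume element is $P(s,r)\,ds\,dr$. Let $0\le\eta\le1$ be a smooth even cutoff, equal to one on $[-\delta,\delta]$ and supported in $I=(-2\delta,2\delta)$. We define

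$$D=\int_0^r\eta,\qquad \rho_*=q(D/\epsilon),\qquad h(s,t)=\int_I(\rho-\rho_*)\,\eta\,dr . \tag{8}$$

Here $\rho_*$ is the equilibrium profile centred on the Hele-Shaw interface. By symmetry, $h$ is unchanged if $\rho_*$ is replaced by the indicator function $1_\Omega$. Thus $h$ is the displacement of the diffuse interface from $\Gamma$, measured by the equal-area rule.

We put $\xi=\nabla D$, $e=\nabla u-\xi$ and $\omega=|e|^2+1-|\xi|^2$. The relative energy is

$$\mathcal R=\tfrac12\langle\omega\rangle=E+\int\rho\,\nabla^2D . \tag{9}$$

It is nonnegative, and exponentially small in $1/\epsilon$ when $\rho=\rho_*$.

**Theorem.** *There are constants $C$ and $\epsilon_0>0$, depending only on $K$, $U$ and the Hele-Shaw solution on $[0,T]$, with the following property. Let $\epsilon\le\epsilon_0$ and $0<m\le\epsilon^4$. Take $\rho(0)=\rho_*(0)$, or more generally any smooth datum with values in $(0,1)$ for which $\mathcal R^{1/2}+\|\rho-\rho_*\|_1\le\epsilon^2$. Then every solution of Eqs. (4)–(5) satisfies*

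$$\sup_{t\le T}\Big(\|\rho-\rho_*\|_1+\|h\|_{L^2(\Gamma)}+\big|E-|\Gamma|\big|\Big)+\Big(\int_0^T\|j-\rho_*B\|_1^2\,dt\Big)^{1/2}\le C\epsilon^2 . \tag{10}$$

*For $n=2$ one also has $\|h\|_{L^\infty(\Gamma)}\le C\epsilon^2$. The exponent in the bound for $\|\rho-\rho_*\|_1$ cannot be increased.*

Throughout the proof, constants are independent of $\epsilon$, $m$, $t$ and $\rho$. Exponentially small terms are absorbed in $O(\epsilon^4)$. We measure the total error by

$$\mathcal E=\mathcal R+\mathcal N+\epsilon^4,\qquad \mathcal N=\|\rho-\rho_*\|^2_{H^{-3}} . \tag{11}$$

Equations (6) and (9) give $\langle1\rangle+\int|\nabla\rho|\le C(1+\mathcal R)$.

Three auxiliary quantities will appear. The first is $k=\min(|u-D|,1)$ for $|r|\le\delta$, with $k=1$ elsewhere. The others are

$$S=\int(\epsilon^2+D^2)|\rho-\rho_*|,\qquad Q=\Big|\int_D^u\min(|\ell-D|,1)\,q'(\ell/\epsilon)\frac{d\ell}\epsilon\Big| . \tag{12}$$

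We first prove two inequalities that do not involve the dynamics. Let $\psi$ be a fixed smooth function that vanishes on $\Gamma$. For every $\sigma>0$ and all sufficiently small $\epsilon$,

$$S+\Big|\int(\rho-\rho_*)\psi\Big|\le\sigma\mathcal R+C_\sigma(\mathcal N+\epsilon^4), \tag{13}$$

$$\|\rho-\rho_*\|_1^2+\|h\|^2_{L^2(\Gamma)}+\langle k^2\rangle+\int Q\le C\mathcal E . \tag{14}$$

We treat separately the inner region $|r|<2\delta$ and the outer region $O=\{|r|>2\delta\}$.

### Inner region

On the normal line through $s$, let
$$R(s)=\int_I\frac g\epsilon\,\omega\,dr,\qquad f(s)=\int_I|\rho-\rho_*|\,dr .$$
Then $\int_\Gamma R\le C\mathcal R$ and $|h|\le f\le4\delta$. We have $|\nabla u-\nabla r|^2\le2\omega$ and $g/\epsilon=\partial_r\rho-(g/\epsilon)(\partial_ru-1)$, so Young's inequality gives

$$\int_I\frac g\epsilon\,dr\le2(1+R). \tag{15}$$

Since $\rho_*$ does not depend on $s$, it follows that

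$$|\nabla_sf|+|\nabla_sh|\le C\int_I\frac g\epsilon|e|\,dr\le C(R^{1/2}+R). \tag{16}$$

We claim that, on every line,

$$\int_I(\epsilon^2+r^2)|\rho-\rho_*|\,dr+\Big|\int_Ir(\rho-\rho_*)\,dr\Big|\le\sigma R+C_\sigma(f^2+\epsilon^4), \tag{17}$$

$$\int_I\Big(\frac g\epsilon k^2+Q\Big)dr\le C(R+f^2+\epsilon^4). \tag{18}$$

Call a line good if $R\le c_0$ and $f\le c_0$, where $c_0<\delta/8$ is a small constant. Otherwise call it bad.

**Bad lines.** Here $1\le C(R+f^2)$, so Eq. (18) follows from Eq. (15). The left side of Eq. (17) is at most $Cf$, and Young's inequality gives $Cf\le\sigma R+C_\sigma f^2$.

**Good lines.** We have $\rho=1/2$ at some point $r=-a$ with $|a|\le\delta/2$, since otherwise $f\ge\delta/4-C\epsilon$. Put $z=(r+a)/\epsilon$, $\rho_0=q(z)=\sin^2\theta_0$, $g_0=q'(z)$ and $w=\theta-\theta_0$. Then
$$\partial_z\theta=\tfrac14\sin2\theta+F,\qquad F=\tfrac12\sqrt g\,(\partial_ru-1),\qquad \int F^2dz\le R/2 .$$
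The function $\theta_0$ solves the same equation with $F=0$. As $\cos2\theta_0=-\tanh(z/2)$ and $w(0)=0$,
$$w(z)=\int_0^z\frac{\cosh(y/2)}{\cosh(z/2)}\,[F+O(w^2)]\,dy .$$
The kernel is at most $2\exp(-|z-y|/2)$. For small $c_0$, a continuity argument starting at $z=0$ gives $\sup|w|\le CR^{1/2}$. Young's convolution inequality and Taylor's formula then give

$$\int_Iw^2dr\le C\epsilon R,\qquad |\rho-\rho_0|\le2\sqrt{g_0}\,|w|+w^2,\qquad g\le2g_0+2w^2 . \tag{19}$$

By the Cauchy–Schwarz inequality,
$$\int_I|\rho-\rho_0|\le C\epsilon R^{1/2},\qquad \int_I|r|\,|\rho-\rho_0|\le C\epsilon(\epsilon+|a|)R^{1/2}+C\epsilon R .$$
Up to exponentially small terms, $\rho_0-\rho_*$ has one sign, and its integrals against $1$, $r$ and $r^2$ are $a$, $-a^2/2$ and $O(\epsilon^2|a|+|a|^3)$. Therefore

$$\big|f-|a|\big|+|h-a|\le C(\epsilon R^{1/2}+\epsilon^4). \tag{20}$$

The left side of Eq. (17) is at most $C(a^2+\epsilon^4+\epsilon^2R^{1/2}+\epsilon R)$, which proves that inequality.

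For Eq. (18), put $k_0=\min(|u-r-a|,1)$. We have $w=\frac12\int_z^{u/\epsilon}\sqrt{q'}$, and $q'$ changes by a bounded factor on intervals of unit length. Hence $k_0(\sqrt g+\sqrt{g_0})\le C|w|$, and so
$$gk_0^2+k_0|\rho-\rho_0|\le Cw^2 .$$
For $|r|\le\delta$ we have $k\le|a|+k_0$. Splitting the integral in Eq. (12) at $\ell=r+a$ gives
$$Q\le|a|\,|\rho_0-\rho_*|+(|a|+k_0)|\rho-\rho_0| .$$
For $|r|>\delta$, both $g$ and $Q\le|\rho-\rho_*|$ are bounded by $Cw^2$ plus an exponentially small term. Integrating and using Eqs. (15), (19) and (20), we obtain Eq. (18).

### Outer region

In $O$ we have $\omega=1+|\nabla u|^2$, so $\int_O(g/\epsilon+|\nabla\rho|)\le C\mathcal R$. In the inner region, $\psi P=c(s)r+O(r^2)$. After integrating Eqs. (17) and (18) over $\Gamma$, we see that Eqs. (13) and (14) both follow from

$$\mathcal A:=\int_\Gamma f^2+\int_O|\rho-\rho_*|\le\sigma\mathcal R+C_\sigma(\mathcal N+\epsilon^4). \tag{21}$$

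We use a form of Poincaré's inequality. Let $\varphi$ be a function on $\Gamma$ or on $O$, bounded by a fixed constant. For every small $\tau$ there are finitely many smooth functions $\chi_i$, compactly supported in that set and independent of $\varphi$, such that

$$\int\varphi^2\le C\tau\int\min(|\nabla\varphi|,|\nabla\varphi|^2)+C_\tau\sum_i\Big(\int\varphi\chi_i\Big)^2 . \tag{22}$$

To see this, cover the set, with bounded overlap, by cells uniformly bi-Lipschitz to cubes of side $\tau$. Let $\varphi_i$ be the average of $\varphi$ against a normalized bump $\chi_i$ in the $i$-th cell. The convex function $\Phi(y)=\sqrt{1+y^2}-1$ is comparable to $\min(|y|,y^2)$. Jensen's inequality along segments gives $\int\Phi((\varphi-\varphi_i)/\tau)\le C\int\Phi(|\nabla\varphi|)$ on each cell. Boundedness of $\varphi$ gives $(\varphi-\varphi_i)^2\le C\tau\,\Phi((\varphi-\varphi_i)/\tau)$. Summing over the cells proves Eq. (22).

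On $O$, take $\varphi=|\rho-1_\Omega|$, which satisfies $\varphi=g+\varphi^2$. We find
$$\int_O|\rho-\rho_*|\le C(\epsilon+\tau)\mathcal R+C_\tau(\mathcal N+\epsilon^4).$$
On $\Gamma$, take $\varphi=f$ at scale $\tau$ and $\varphi=h$ at scale $\tau'$. By Eq. (16),
$$\int_\Gamma f^2\le C\tau\mathcal R+C_\tau\Big(\int_\Gamma f\Big)^2,\qquad \int_\Gamma h^2\le C\tau'\mathcal R+C_{\tau'}\mathcal N .$$
The bad lines have measure at most $C(\mathcal R+\mathcal A)$. Using the Cauchy–Schwarz inequality on them and Eq. (20) on the good lines, we get
$$\Big(\int_\Gamma f\Big)^2\le C\int_\Gamma h^2+C\epsilon^2\mathcal R+C\epsilon^4+C(\mathcal R+\mathcal A)\mathcal A .$$
We choose $\tau$, then $\tau'$, then $\epsilon$ small. This proves Eq. (21) whenever $\mathcal R+\mathcal A$ is below some constant $c_\sigma>0$.

If instead $\mathcal R+\mathcal A\ge c_\sigma$, mollification at scale $\tau''$ and Young's inequality give
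$$\mathcal A\le C\|\rho-\rho_*\|_1\le C\tau''(1+\mathcal R)+C_{\tau''}\mathcal N .$$
Since $1\le(\mathcal R+\mathcal A)/c_\sigma$, a small $\tau''$ again gives Eq. (21). This completes the proof of Eqs. (13) and (14).

### Reference flux and pressure

The field $B$ transports $\Gamma$, but it also stretches the profile. The defect is $\lambda=\partial_tD+B\cdot\nabla D$, which vanishes on $\Gamma$ by Eq. (2), and also in $O$. We correct for it level by level, leaving the dependence on $t$ implicit.

**The flux.** To the level $u=\ell$ we assign the additional velocity

$$Z(x,\ell)=-\eta(r/2)\,\lambda(s,\ell)\,\frac{P(s,\ell)}{P(s,r)}\,\nabla r, \tag{23}$$

with $Z=0$ for $|\ell|\ge2\delta$. This field is smooth and vanishes at $\ell=0$. It is divergence-free in $x$ for $|r|\le2\delta$. Because $q'$ is even, the average $\bar Z=\int Z(x,\epsilon z)q'(z)\,dz$ is $O(\epsilon^2)$, together with its derivatives. We set

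$$Y=Z-\bar Z,\qquad J(x,\ell)=\int_{-\infty}^{\ell/\epsilon}Y(x,\epsilon z)q'(z)\,dz=-\int_{\ell/\epsilon}^{\infty}Y(x,\epsilon z)q'(z)\,dz, \tag{24}$$

$$\Sigma(x,\ell)=\frac{\epsilon\,\nabla_x\cdot J}{q'(\ell/\epsilon)},\qquad \Lambda(x,\ell)=\lambda+Y\cdot\xi+\Sigma . \tag{25}$$

The two forms of $J$ show that $J$ and its $x$-derivatives are $O(q'(\ell/\epsilon))$. Hence $\Sigma=O(\epsilon)$, and the first derivatives of $\Lambda$ in $x$ and $\ell$ are bounded. For $|r|\le\delta$ we have $\Sigma=0$ and $\Lambda(x,D)=-\bar Z\cdot\xi$, and the second derivatives of $\Lambda$ are bounded there as well. The chain rule gives

$$\nabla\cdot[\rho B+J(x,u)]=\frac g\epsilon\big[V\cdot\nabla u+\Sigma(x,u)\big],\qquad V=B+Y(x,u). \tag{26}$$

In particular, with $g_*=\rho_*(1-\rho_*)$,

$$\Theta:=\partial_t\rho_*+\nabla\cdot[\rho_*B+J(x,D)]=-\frac{g_*}\epsilon\,\bar Z\cdot\xi+O(\epsilon^4). \tag{27}$$

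Thus $\|\Theta\|_1\le C\epsilon^2$.

**The pressure.** Write $\partial_\ell Z(x,0)=\beta\nabla r$ and $H(z)=\int_z^\infty yq'(y)\,dy$, so that $0<H\le C(1+|z|)q'$. From Eq. (24),
$$J(x,D)=-\epsilon\beta H(D/\epsilon)\nabla r+O\big((\epsilon^2+D^2)g_*\big),$$
and therefore $\|J(x,D)\|_1\le C\epsilon^2$. The pressure that drives this flux is

$$p_*=p+p_1,\qquad p_1=-\frac{\epsilon^2\beta}K\int_{D/\epsilon}^\infty\frac Hq\,dz . \tag{28}$$

Let $D_-=\max(-D,0)$. Since $H/q\le C(1+|z|)(1-q)$ and $|\lambda|\le C|D|$, we have
$$|p_1|\le C(\epsilon^2+D_-^2),\quad |\nabla p_1|\le C(\epsilon+|D|),\quad |(\partial_t+B\cdot\nabla)p_1|\le C(\epsilon^2+D^2).$$
The leading terms of $K\nabla p_1$ and $J(x,D)/\rho_*$ cancel for $|r|\le\delta$. Both are exponentially small for $r>\delta$ and bounded for $r<-\delta$. Moreover, $B+K\nabla(p+U)$ is smooth and vanishes in $\Omega$. With $W(\ell)=J(x,\ell)/q(\ell/\epsilon)$, we conclude that

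$$|K\nabla(p_*+U)+B+W(D)|\le C(\epsilon^2+D_-^2). \tag{29}$$

**The defect in Darcy's law.** We now show that

$$b:=KM\nabla(p_*+U)+\rho B+J(x,u)\qquad\text{satisfies}\qquad\int\frac{|b|^2}M\le C(\mathcal E+m). \tag{30}$$

By Eq. (29),
$$|b|^2/M\le C\big(m+\epsilon^4+\rho D_-^4+\rho|W(u)-W(D)|^2\big).$$
Comparing $\rho$ with $\rho_*$ gives $\int\rho D_-^4\le C(\epsilon^5+S)$.

For the last term, note that $W$ is bounded and that $\partial_\ell W=(1-q)(Y-W)/\epsilon$. With $z=\ell/\epsilon$,
$$|Y-W|\le\frac{C\epsilon}{q(z)}\int_{-\infty}^z(z-y)q'(y)\,dy\le C\epsilon\,(1+\max(z,0)).$$
Thus $\partial_\ell W$ is bounded. Where $\rho\le1/2$, this gives $\rho|W(u)-W(D)|^2\le Cgk^2$.

For $\ell\ge0$ we have the better bound $|\partial_\ell W|\le C(1+z)q'$. By the Cauchy–Schwarz inequality,
$$|W(\ell_1)-W(\ell_2)|^2\le C\epsilon^2|q(\ell_1/\epsilon)-q(\ell_2/\epsilon)|\qquad(\ell_1,\ell_2\ge0).$$
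For $D<0$ we also have $|W(0)-W(D)|^2\le CD^2\le C(\epsilon^2+D^2)(\frac12-\rho_*)$. Where $\rho>1/2$, these two bounds give $|W(u)-W(D)|^2\le C(\epsilon^2+D^2)|\rho-\rho_*|$. Equation (30) now follows from Eqs. (13) and (14).

### Evolution of the error

By the Gibbs–Thomson condition (3), the function $\psi=p+\nabla^2D$ vanishes on $\Gamma$. Put $\psi_*=\psi+p_1$ and $L=\int(\rho-\rho_*)\psi_*$, and define

$$\mathcal H=\mathcal R-L=E-\int\rho p_*+\int\rho_*\psi_*,\qquad \mathcal D=\int KM|\nabla(\mu-p_*)|^2 . \tag{31}$$

Equation (13) gives $|L|\le\frac12\mathcal R+C(\mathcal N+\epsilon^4)$. For a large constant $C_1$, the quantity $\mathcal H+C_1(\mathcal N+\epsilon^4)$ is therefore comparable to $\mathcal E$.

**Variation along the reference flux.** A dot denotes the time derivative that a quantity would have if $\partial_t\rho$ were replaced by $-\nabla\cdot[\rho B+J(x,u)]$. We claim that

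$$\dot{\mathcal H}\le C\big(\mathcal E+\langle|e|^4\rangle\big). \tag{32}$$

Write $\varphi^\circ=\dot\varphi+V\cdot\nabla\varphi$. By Eq. (26), $u^\circ=-\Sigma$ and $(u-D)^\circ=-\Lambda(x,u)$. Consequently
$$e^\circ=-\nabla[\Lambda(x,u)]-(\nabla V)^Te,\qquad \dot{\mathcal R}=\tfrac12\big\langle\omega\,(\nabla\cdot V-g'\Sigma/\epsilon)+2e\cdot e^\circ-(|\xi|^2)^\circ\big\rangle .$$
Here $|\nabla V|\le C(1+|e|)$. The term $(|\xi|^2)^\circ$ is bounded and vanishes for $|r|\le\delta$, so it is $O(k^2)$. Next,
$$\nabla[\Lambda(x,u)]=(\nabla_x\Lambda+\xi\,\partial_\ell\Lambda)(x,u)+e\,\partial_\ell\Lambda .$$
The first term is bounded everywhere. For $|r|\le\delta$ it is Lipschitz in $u$, and at $u=D$ it equals $-\nabla(\bar Z\cdot\xi)=O(\epsilon^2)$. Thus $|\nabla[\Lambda(x,u)]|\le C(|e|+k+\epsilon^2)$, and
$$\dot{\mathcal R}\le C\langle(1+|e|)\omega+k^2+\epsilon^4\rangle\le C\big(\mathcal E+\langle|e|^4\rangle\big).$$

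For $L$, Eq. (27) gives
$$\dot L=\int(\rho-\rho_*)(\partial_t+B\cdot\nabla)\psi_*+\int[J(x,u)-J(x,D)]\cdot\nabla\psi_*-\int\Theta\psi_* .$$
The last integral is $O(\epsilon^4)$. Indeed, $\bar Z=O(\epsilon^2)$, the term of $\psi$ linear in $r$ integrates to zero against the even function $g_*$, and the remaining terms carry a factor $\epsilon^2+r^2$.

By Eq. (24), $J(x,u)-J(x,D)=Y(x,D)(\rho-\rho_*)+O(Q)$. Using the bounds on $p_1$ and $|Z(x,D)|\le C|D|$, we obtain
$$\dot L=\int(\rho-\rho_*)\tilde\psi+O\Big(S+\int Q+\epsilon^4\Big),\qquad \tilde\psi=\partial_t\psi+[B+Z(x,D)]\cdot\nabla\psi .$$
The function $\tilde\psi$ is smooth and independent of $\epsilon$. It vanishes on $\Gamma$, because $B$ transports $\Gamma$ and $Z(x,0)=0$. Equations (13) and (14) give $|\dot L|\le C\mathcal E$, which proves Eq. (32).

**The quartic term.** This term is controlled by the dissipation, through integrations by parts of the kind used for the Fisher information [20]. Let $A=\epsilon\nabla e$, which is a symmetric matrix, and let $\alpha$ be its trace. Put $\mathcal X=\langle|A|^2+|e|^4\rangle$. By Eq. (6),
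$$\nu:=\mu+\nabla^2D\qquad\text{satisfies}\qquad-\epsilon\nu=\alpha+\tfrac12g'|e|^2+O(\omega^{1/2}).$$
For any vector field $X\in W^{1,1}$ we have $\langle\epsilon\nabla\cdot X+g'X\cdot(e+\xi)\rangle=0$. We apply this in turn to $X=\epsilon\nu e$, to $X=\alpha e-Ae$ (after approximating $u$ by smooth functions), and to $X=g'|e|^2e$. The results are

$$\epsilon^2\langle e\cdot\nabla\nu\rangle\simeq\big\langle\alpha^2+\tfrac32g'\alpha|e|^2+\tfrac12g'^2|e|^4\big\rangle, \tag{33}$$

$$0\simeq\big\langle\alpha^2-|A|^2+g'\alpha|e|^2-g'e\cdot Ae\big\rangle, \tag{34}$$

$$0\simeq\big\langle g'\alpha|e|^2+2g'e\cdot Ae+(g'^2-2g)|e|^4\big\rangle, \tag{35}$$

where $\simeq$ means equality up to $O(\mathcal R+\sqrt{\mathcal R\mathcal X})$. Subtracting Eq. (34) and half of Eq. (35) from Eq. (33), we find
$$\epsilon^2\langle e\cdot\nabla\nu\rangle\simeq\langle|A|^2+g|e|^4\rangle .$$
Since $g'^2-2g=1-6g$, Eq. (35) and Young's inequality also bound $\langle|e|^4\rangle$ by $C\langle|A|^2+g|e|^4\rangle$, up to the same error. Hence $\mathcal X\le C(\mathcal R+\epsilon^2|\langle e\cdot\nabla\nu\rangle|)$.

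Now $\nu=\mu-p_*+\psi_*$, where $\nabla\psi_*$ is bounded, and $g\le M$. Therefore
$$\epsilon^2|\langle e\cdot\nabla\nu\rangle|\le C\mathcal R^{1/2}\big(\epsilon^{3/2}\mathcal D^{1/2}+\epsilon^2\langle1\rangle^{1/2}\big),$$
and so

$$\mathcal X\le C(\mathcal E+\epsilon^3\mathcal D). \tag{36}$$

**Closing the estimate.** The true flux and the reference flux differ by

$$j-\rho B-J(x,u)=-KM\nabla(\mu-p_*)-b . \tag{37}$$

The variational derivative of $\mathcal H$ is $\mu-p_*$. Using Eq. (7), and then Eqs. (30), (32) and (36), we get for small $\epsilon$

$$\mathcal H(t)-\mathcal H(0)\le\int_0^t\Big[-\mathcal D-\int b\cdot\nabla(\mu-p_*)+\dot{\mathcal H}\Big]\le\int_0^t\Big[-\tfrac12\mathcal D+C(\mathcal E+m)\Big]. \tag{38}$$

Since $|J(x,u)-J(x,D)|\le C|\rho-\rho_*|$, Eq. (37) also gives

$$\|j-\rho_*B-J(x,D)\|_1^2\le C(\mathcal D+\mathcal E+m). \tag{39}$$

We have $\partial_t(\rho-\rho_*)=-\nabla\cdot[j-\rho_*B-J(x,D)]-\Theta$, and $H^3\subset C^1$ for $n\le3$. It follows that $d\mathcal N/dt\le C\mathcal N^{1/2}(\mathcal D+\mathcal E+m)^{1/2}$. We add $C_1$ times the integral of this inequality to Eq. (38). Young's inequality and Gronwall's lemma then yield

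$$\sup_{t\le T}\mathcal E+\int_0^T\mathcal D\,dt\le C\big(\mathcal E(0)+m\big). \tag{40}$$

Under the hypotheses of the theorem, the right side is $O(\epsilon^4)$. The bounds on $\rho$, $h$ and $j$ in Eq. (10) follow from Eqs. (14) and (39). For the energy we write
$$E-|\Gamma|=\mathcal R-\int(\rho-\rho_*)\nabla^2D-\int(\rho_*-1_\Omega)\nabla^2D .$$
The last integral is $O(\epsilon^2)$ because $\rho_*-1_\Omega$ is odd in $r$.

For $n=2$ the interface is a finite union of curves, so Eqs. (16) and (21) give
$$\sup|h|\le C\int_\Gamma(f+|\nabla_sf|)\le C\epsilon^2 .$$
All these bounds extend from almost every time to every time, because $\rho$ is continuous in $L^2$ and $\mathcal R$ is lower semicontinuous. Only the optimality statement remains to be proved.

## Two limiting cases

### Flat layer

A layer that is at rest in the macroscopic problem shows that the exponent is optimal. Take $K=1$, period $2$ in $x_n$, and $\Omega=\{0<x_n<1\}$. Let $U(x_n)$ satisfy $U(0)=U(1)=0$ and $U''(0)\ne U''(1)$. Then we may take $p_*=p=-U$ and $B=J=0$. We start from $\rho(0)=\rho_*$.

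Translation invariance of $E$ gives $\int\mu\,\partial_n\rho=0$, so $\int j_n=-\int\rho U'$. Let $O_-$ be the part of $O$ in the air. Equations (21) and (40) give $\int_{O_-}M\le C\epsilon^4$, and then the Cauchy–Schwarz inequality gives $\int_0^T\!\int_{O_-}|j|\le C\epsilon^4$.

We test Eq. (4) with a smooth periodic function $\varphi(x_n)$ such that $\varphi'=1$ outside $O_-$. Using $\int z^2q'dz=\pi^2/3$, we obtain

$$\int(\rho(T)-\rho_*)\varphi+\int_0^T\!\!\int(\rho-\rho_*)U'=\frac{\pi^2}{12}\,T\,|\Gamma|\,[U''(0)-U''(1)]\,\epsilon^2+O(\epsilon^4). \tag{41}$$

Hence $\sup_t\|\rho-\rho_*\|_1\ge c\epsilon^2$ for some $c>0$ and all small $\epsilon$. This completes the proof of the theorem.

### Zero residual mobility

We finally let $m\to0$, with $\epsilon$ and the initial datum fixed. Equations (36) and (40) bound $\theta$ in $L^2_tH^2$ and $j$ in $L^2_tL^2$, and they show that $m\nabla\mu\to0$. Along a subsequence, $\rho$ therefore converges in $C_tL^2$ and $\theta$ converges in $L^2_tH^1$. The flux $j$ and the function
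$$\hat\mu:=\sqrt g\,\mu=-2\epsilon\nabla^2\theta+\frac{g'\sqrt g}{2\epsilon}$$
converge weakly in $L^2_tL^2$.

The pressure $\Pi=\rho\mu$ has gradient $\rho\nabla\mu+2\hat\mu\nabla\theta$, which is bounded in $L^2_tL^1$. Its mean is controlled by the identity $(1-\rho)\Pi=\sqrt g\,\hat\mu$. Thus $\Pi$ also has a weak limit in $L^2_tL^{3/2}$. The limit satisfies $\partial_t\rho+\nabla\cdot j=0$, with

$$j=-K(\nabla\Pi-2\hat\mu\nabla\theta+\rho\nabla U),\qquad (1-\rho)\Pi=\sqrt g\,\hat\mu . \tag{42}$$

This is a weak form of Eq. (4) with $M=\rho$. By lower semicontinuity, every solution obtained in this way obeys Eq. (10).

## Conclusions

We have presented a one-sided phase-field model for viscous fingering at high viscosity contrast and proved that it is accurate to second order in the interface width. The model keeps the single conserved equation of Ref. [6], but has a different mobility and free energy, and it is driven by a potential. The formal leading-order limit is replaced by an optimal error bound, which needs no assumption of energy convergence. In the plane the bound holds uniformly along the interface. It applies to competing fingers and to media with smooth quenched disorder.

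The theorem concerns a periodic cell, a connected air region and a time interval on which the macroscopic interface stays smooth. Its constant depends on that interface and may grow rapidly with time, as one expects for an unstable flow. Accuracy through pinch-off or reconnection remains open.
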